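\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Vol}{\mathit{Vol}}
\newcommand{\Hb}{\mathrm{H}_b}
\newcommand{\rH}{\overline{\mathrm{H}}_b}
\newcommand{\Cb}{\mathrm{C}_b}
\newcommand{\MCG}{\mathcal{M}}
\newcommand{\MP}{{\mathcal{M}_+}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gb}{\Gamma_b}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

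\title[Exact norms of volume and Euler classes]{Exact norms of volume and Euler classes in bounded cohomology of transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected manifold of dimension at least two with a finite measure $\omega$ given by a volume form. We prove that the Brandenbursky--Marcinkowski map $\Gb\colon \Hb^\bullet(\pi_1(M))\to\Hb^\bullet(\Homeo_0(M,\omega))$, divided by $\omega(M)$, is a split isometric embedding in every degree, with no assumption on $\pi_1(M)$. The same holds for volume preserving and Hamiltonian diffeomorphisms, and for the extension of $\Gb$ to the mapping class group. In particular:
\begin{itemize}
\item The volume class of every complete oriented hyperbolic $n$-manifold $M$ of finite volume has norm $\omega(M)v_n$ on $\Homeo_0(M,\omega)$, where $v_n$ is the volume of the regular ideal simplex.
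\item The Euler classes of a closed oriented hyperbolic surface $S$ have norm $\omega(S)/2$ on $\Homeo_0(S,\omega)$ and on $\Homeo_+(S,\omega)$.
\end{itemize}
We also show that in reduced bounded cohomology the positive degree part of the image of $\Gb$ generates a free graded-commutative algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected smooth manifold of dimension $n\geq 2$, possibly non-compact and possibly with boundary. Let $\omega$ be a finite measure on $M$ given by a volume form, or by a smooth positive density if $M$ is not orientable. Extending a construction of Gambaudo and Ghys \cite{GG}, Brandenbursky and Marcinkowski \cite{BM} averaged cocycles over the trajectories of an isotopy and obtained a linear map
$$
\Gb\colon \Hb^\bullet(\pi_1(M))\to\Hb^\bullet(\Homeo_0(M,\omega)).
$$
Here the transformation group is regarded as discrete. For compact $M$ they extended this map in \cite{BMvol} to
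$$
\Gb^{\MCG}\colon \Hb^\bullet(\MCG(M,*))\to\Hb^\bullet(\Homeo(M,\omega)),
$$
where $\MCG(M,*)$ is the mapping class group of $M$ with a marked point. Its orientation preserving version is denoted by $\Gb^{\MP}$.

The inequality $\|\Gb(C)\|\leq\omega(M)\|C\|$ is immediate from the definition. Lower bounds were obtained in \cite{BM,BMvol} for classes that are detected on free subgroups of $\pi_1(M)$, and products of such classes were studied by Nitsche \cite{Nit} and Brandenbursky \cite{Bra}. We show that the inequality is always an equality and that $\Gb$ is always injective.

Our results apply to smaller groups too. Call a subgroup $G<\Homeo_0(M,\omega)$ \textbf{admissible} if one of the following holds:
\begin{itemize}
\item $G$ contains the time-one maps of all divergence-free vector fields with compact support in the interior of $M$.
\item $\omega$ is the volume of a symplectic form, and $G$ contains the time-one maps of all Hamiltonians with compact support in the interior of $M$.
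\end{itemize}
Thus $\Homeo_0(M,\omega)$, $\Diff_0(M,\omega)$, $\operatorname{Symp}_0(M)$, $\operatorname{Ham}(M)$ and their compactly supported versions are admissible. We keep the notation $\Gb$ for the composition of $\Gb$ with the restriction to $G$.

\textbf{The bounded volume class.} An oriented hyperbolic $n$-manifold $M$ carries a class $\Vol_M\in\Hb^n(\pi_1(M))$, defined by the signed volumes of geodesic simplices. The main theorem of \cite{BMvol} says that $\Gb(\Vol_M)$ has positive norm for surfaces with non-abelian fundamental group, and for complete $3$-manifolds whose fundamental group contains a geometrically infinite finitely generated free group. Closed $3$-manifolds and all dimensions $n\geq4$ were left open there.

Nosaka \cite{Nos} has since proved that $\Gb(\Vol_M)\neq0$ if $M$ is closed, $n\geq3$ and $\omega$ is the hyperbolic volume, provided that $M$ is not a rational homology sphere when $4\mid n$. He detects the class on ordinary homology, which shows that its norm is positive but does not compute it. We remove these restrictions and find the norm. Let $v_n$ be the volume of the regular ideal simplex in $\mathbb H^n$.

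\begin{theorem}\label{t:vol}
Let $M$ be an oriented hyperbolic manifold of dimension $n\geq2$, let $\omega$ be a finite measure given by any volume form, and let $G$ be admissible. Then $\Gb(\Vol_M)\in\Hb^n(G)$ vanishes if and only if $\Vol_M$ does, and its norm is $\omega(M)\|\Vol_M\|$. If $M$ is complete and has finite hyperbolic volume, then
$$\|\Gb(\Vol_M)\|=\omega(M)\,v_n.$$
If in addition $n$ is even, then every cup power of $\Gb(\Vol_M)$ has positive norm.
\end{theorem}

\textbf{The bounded Euler class.} Let $S$ be a closed oriented surface of genus at least two. The actions on the circle at infinity define Euler classes $e_b^S\in\Hb^2(\pi_1(S))$ and $e_b^{\MP}\in\Hb^2(\MCG_+(S,*))$. Their images have positive norms by \cite[Theorem 1.2]{BMvol}.

\begin{theorem}\label{t:euler}
Let $\omega$ be given by an area form on $S$, and let $G$ be admissible. The classes $\Gb(e_b^S)\in\Hb^2(G)$ and $\Gb^{\MP}(e_b^{\MP})\in\Hb^2(\Homeo_+(S,\omega))$ have norm $\omega(S)/2$, and all their cup powers have positive norm.
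\end{theorem}

\textbf{Arbitrary classes.} Hyperbolic geometry is needed only to know the norms of the classes we start from. Our main result is the following.

\begin{theorem}\label{t:main}
Let $M$ be a connected manifold of dimension at least two, with a finite measure $\omega$ as above.
\begin{enumerate}
\item For every admissible $G$ there is a norm non-increasing homomorphism of graded algebras $R\colon\Hb^\bullet(G)\to\Hb^\bullet(\pi_1(M))$ such that
$$R\circ\Gb=\omega(M)\Id.$$
In particular, $\Gb$ is injective and $\|\Gb(C)\|=\omega(M)\|C\|$ for every class $C$ of every degree.
\item If $M$ is compact, the same holds for $\Gb^{\MCG}$ and, if $M$ is oriented, for $\Gb^{\MP}$.
\end{enumerate}
\end{theorem}

Injectivity does not follow from the equality of norms, because there are non-zero classes of norm zero, already for surface groups \cite{Som}.

We also determine all multiplicative relations in the image of $\Gb$, modulo classes of norm zero. Write $\rH^\bullet$ for the quotient of $\Hb^\bullet$ by these classes, and $\Sym(V)$ for the free graded-commutative algebra on a graded vector space $V$.

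\begin{theorem}\label{t:free}
Let $G$ be admissible and let $V=\bigoplus_{k>0}\rH^k(\pi_1(M))$. The homomorphism of algebras $\Sym(V)\to\rH^\bullet(G)$ that extends $\Gb$ is injective.
\end{theorem}

\textbf{On the proofs and the plan of the paper.} In \cite{BM,BMvol} a free group is mapped to $G$ by finger-pushing maps, which inverts $\Gb$ on that free group up to an error. We invert $\Gb$ on the whole fundamental group and with no error. To do so we map it to the convolution semigroup of means on $G$.

The algebraic idea is due to Monod and Zhou \cite{MZ}. They proved that every epimorphism of groups has a section with values in means, and deduced that inflation in bounded cohomology is split injective and isometric. Positivity of norms can also be approached by combining their theorem with the finger-pushing lemma of \cite{BM}, but the error term in that lemma hides the classes of norm zero. We instead extend their argument from epimorphisms to homomorphisms with dense image in a topological group (Proposition \ref{p:deflation}). We then show that every admissible group is dense in a group of measurable transformations that contains the deck group, and to which the cocycles $\Gb(c)$ extend continuously (Proposition \ref{p:dense}). The local part of the density argument is a form of Katok's Basic Lemma \cite{Kat}. The use of commuting copies and cross products for Theorem \ref{t:free} follows \cite{Loh,Nit}.

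Section \ref{s:prelim} collects facts about bounded cohomology and about the two classes. In Section \ref{s:def} we recall $\Gb$ and $\Gb^{\MCG}$ and introduce the topological group. The two propositions are proved in Section \ref{s:dense} and the theorems in Section \ref{s:proofs}. Section \ref{s:other} treats other measures.

\section{Preliminaries}\label{s:prelim}

\subsection{Bounded cohomology}
General references are \cite{Fri,Mon}; for products see \cite{Loh} and \cite[Section 2]{Nit}. We use inhomogeneous cochains with real coefficients. For a group $K$, let $\Cb^k(K)$ be the space of bounded functions $K^k\to\RR$ with the supremum norm, and put
\begin{align*}
dc(g_1,\ldots,g_{k+1})={}&c(g_2,\ldots,g_{k+1})+\sum_{i=1}^k(-1)^ic(g_1,\ldots,g_ig_{i+1},\ldots,g_{k+1})\\
&+(-1)^{k+1}c(g_1,\ldots,g_k).
\end{align*}
The cohomology of this complex is $\Hb^\bullet(K)$. The norm of a class is the infimum of the norms of its representatives; in general it is only a seminorm. Every class has a \textbf{normalized} representative, that is, one that vanishes whenever an argument is the identity. An epimorphism with amenable kernel induces an isometric isomorphism in bounded cohomology \cite{Gro}.

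The cup product
$$(c\cup c')(g_1,\ldots,g_{k+l})=c(g_1,\ldots,g_k)\,c'(g_{k+1},\ldots,g_{k+l})$$
makes $\Hb^\bullet(K)$ and $\rH^\bullet(K)$ graded-commutative algebras. For classes $\alpha$ on $K$ and $\beta$ on $L$, the cross product is the class $\alpha\times\beta=\pr_K^*\alpha\cup\pr_L^*\beta$ on $K\times L$. The next lemma is needed only for the statements about cup products. It is a variant of an argument in \cite{Loh}, with functionals in place of $\ell^1$-cycles.

\begin{lemma}\label{l:cross}
The cross product $\rH^\bullet(K)\otimes\rH^\bullet(L)\to\rH^\bullet(K\times L)$ is injective on the algebraic tensor product.
\end{lemma}

\begin{proof}
Let $\xi=\sum t_{ij}\,\alpha_i\otimes\beta_j$ have total degree $k$, where $(\alpha_i)$ and $(\beta_j)$ are finite linearly independent families of homogeneous classes and $t_{11}\neq0$. Put $p=\deg\alpha_1$ and $q=\deg\beta_1$. By the Hahn--Banach theorem there is a bounded functional $\lambda$ on $\Cb^p(K)$ that vanishes on coboundaries, equals $1$ on $\alpha_1$, and equals $0$ on the other $\alpha_i$ of degree $p$. Choose $\mu$ on $\Cb^q(L)$ in the same way.

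For $\bar g\in K^p$ and $\bar h\in L^q$, let $\bar g\times\bar h$ be the signed sum of the $\binom kp$ shuffles of the sequences $(g_i,1)$ and $(1,h_j)$. Define a bounded functional on $\Cb^k(K\times L)$ by
$$\Lambda(c)=\lambda\Big(\bar g\mapsto\mu\big(\bar h\mapsto c(\bar g\times\bar h)\big)\Big).$$
The shuffle product is a chain map, so
$$db(\bar g\times\bar h)=b(\partial\bar g\times\bar h)+(-1)^p\,b(\bar g\times\partial\bar h)$$
for every bounded cochain $b$. The functional $\mu$ kills the second term and turns the first into the coboundary of a bounded cochain on $K$. Hence $\Lambda(db)=0$.

Choose normalized representatives of all $\alpha_i$ and $\beta_j$. A product $\alpha_i\times\beta_j$ of degree $k$ can be non-zero on a shuffle only if the shuffle is trivial and $\deg\alpha_i=p$. So $\Lambda$ takes the value $t_{11}$ on every representative of $\sum t_{ij}\,\alpha_i\times\beta_j$, and this class has positive norm.
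\end{proof}

\subsection{The bounded volume class}
Fix $o\in\mathbb H^n$. The signed volume of the geodesic simplex with vertices $o,g_1o,g_1g_2o,\ldots,g_1\cdots g_no$ is a continuous bounded cocycle on $\operatorname{Iso}_+(\mathbb H^n)$. For an oriented hyperbolic manifold $M$, its pull-back by the holonomy represents $\Vol_M$. This class is denoted by $\Vol_M^{gp}$ in \cite{BMvol}. The following is well known.

\begin{lemma}\label{l:vol}
If $M$ is complete and has finite volume, then $\|\Vol_M\|=v_n$.
\end{lemma}

\begin{proof}
The volume cocycle is bounded by $v_n$ \cite{HM}, and every continuous cocycle cohomologous to it has norm at least $v_n$ \cite[Corollary 3]{BBI}. So its class in continuous bounded cohomology has norm $v_n$. The group $\pi_1(M)$ is a lattice in $\operatorname{Iso}_+(\mathbb H^n)$, and restriction to a lattice is isometric \cite[Proposition 8.6.2]{Mon}.
\end{proof}

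\subsection{The Euler class}
Let $S$ be closed and oriented, of genus $g\geq2$. The class $e_b^{\MP}$ is the pull-back of the real bounded Euler class of $\Homeo_+(S^1)$ under the action of $\MCG_+(S,*)$ on $\partial\pi_1(S)$. The class $e_b^S$ is its restriction to the point-pushing subgroup $\pi_1(S)$; see \cite[Section 2.3]{BMvol}. Their norms are also standard.

\begin{lemma}\label{l:euler}
We have $\|e_b^S\|=\|e_b^{\MP}\|=1/2$.
\end{lemma}

\begin{proof}
The Euler cocycle takes the values $0$ and $1$ \cite[Chapter 10]{Fri}, and the constant $2$-cochain $1/2$ is the coboundary of a constant. Hence $\|e_b^S\|\leq\|e_b^{\MP}\|\leq1/2$. On the other hand, $e_b^S$ takes the value $\pm(2g-2)$ on the fundamental class of $S$, whose $\ell^1$-norm is $4g-4$.
\end{proof}

\section{The maps $\Gb$ and $\Gb^{\MCG}$}\label{s:def}

As in \cite{BMvol}, transformations act on the right, so that $x.(fg)=(x.f).g$. The interior of $M$ is connected and has full measure. All points, paths and coverings below are taken in the interior.

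\subsection{Description of $\Gb$}
Let $Z<\pi_1(M,*)$ consist of the classes of the loops $t\mapsto *.f_t$, where $f_t$ is an isotopy of $M$ with $f_0=f_1=\Id$. This subgroup is central \cite[Proposition 3.1]{BM}. Put
$$\pi=\pi_1(M,*)/Z,$$
and identify $\Hb^\bullet(\pi)$ isometrically with $\Hb^\bullet(\pi_1(M))$. In \cite{BMvol} the center is assumed to be trivial, and then $\pi=\pi_1(M,*)$.

Choose paths $s_x$ from $*$ to $x$ such that $x\mapsto[s_x]$ is a measurable section of the universal cover. Let $f\in\Homeo_0(M,\omega)$ and choose an isotopy from the identity to $f$. Define $\gamma(f,x)\in\pi$ by following $s_x$, then the trajectory of $x$, and then $s_{x.f}$ backwards. By the definition of $Z$, this element does not depend on the isotopy. We have
\begin{equation}\label{e:cocycle}
\gamma(fg,x)=\gamma(f,x)\,\gamma(g,x.f).
\end{equation}
In inhomogeneous coordinates, the map of \cite{BM,BMvol} is given by
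\begin{equation}\label{e:gamma}
\Gb(c)(f_1,\ldots,f_k)=\int_M c\big(\gamma(f_1,x),\gamma(f_2,x.f_1),\ldots,\gamma(f_k,x.f_1\cdots f_{k-1})\big)\,d\omega(x).
\end{equation}

\subsection{Description of $\Gb^{\MCG}$}\label{ss:mcg}
We recall the construction of \cite[Sections 3.3 and 3.4]{BMvol}. Let $M$ be compact, and put $\MCG(M)=\pi_0(\Homeo(M))$ and $\MCG(M,*)=\pi_0(\Homeo(M,*))$. The evaluation fibration gives an exact sequence
\begin{equation}\label{e:birman}
1\to\pi\to\MCG(M,*)\xrightarrow{\ F\ }\MCG(M)\to1,
\end{equation}
in which $\pi$ is embedded by point-pushing. These groups are countable, since $\Homeo(M)$ is separable and locally contractible \cite{EK}.

Let $h_x$ be a point-pushing map along $s_x$. For $f\in\Homeo(M,\omega)$ put
$$\gamma^{\MCG}(f,x)=[h_x\,f\,h_{x.f}^{-1}]\in\MCG(M,*).$$
This function is measurable in $x$, satisfies \eqref{e:cocycle}, and equals $\gamma(f,x)$ when $f\in\Homeo_0(M,\omega)$. Replacing $\gamma$ by $\gamma^{\MCG}$ in \eqref{e:gamma} defines $\Gb^{\MCG}$. Restricting to orientation preserving maps defines
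$$\Gb^{\MP}\colon\Hb^\bullet(\MCG_+(M,*))\to\Hb^\bullet(\Homeo_+(M,\omega)).$$

\subsection{A group of measurable transformations}
In this subsection and in Section \ref{ss:density}, null sets are ignored. Let $\Aut(M,\omega)$ be the group of all measure preserving automorphisms of the measure space $(M,\omega)$. It is a metrizable topological group for the weak topology, in which $T_j\to T$ means that $\omega(E.T_j\,\triangle\,E.T)\to0$ for every measurable set $E$ \cite{Hal}.

Let $\Pi$ be a countable group, and let $L^0(M,\Pi)$ be the group of measurable maps $M\to\Pi$ with the bi-invariant metric $\rho(u,v)=\omega\{u\neq v\}$. Define
$$\cA(\Pi)=L^0(M,\Pi)\rtimes\Aut(M,\omega),\qquad (u,T)(v,T')=\big(x\mapsto u(x)v(x.T),\;TT'\big),$$
and give it the product topology. Note that $(u_j,T_j)\to(u,T)$ whenever the two pairs agree outside a set whose measure tends to zero.

For $g\in\Pi$ and a measurable $E\subset M$, write $g_E=(u,\Id)$, where $u=g$ on $E$ and $u=1$ elsewhere. For $c\in\Cb^k(\Pi)$ and $a_i=(u_i,T_i)\in\cA(\Pi)$, put
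$$\Theta(c)(a_1,\ldots,a_k)=\int_M c\big(u_1(x),u_2(x.T_1),\ldots,u_k(x.T_1\cdots T_{k-1})\big)\,d\omega(x).$$

\begin{lemma}\label{l:continuous}
The group $\cA(\Pi)$ is a topological group, and $\Theta(c)$ is a bounded continuous function on $\cA(\Pi)^k$.
\end{lemma}

\begin{proof}
Write $v^T(x)=v(x.T)$. For the first claim it is enough to show that $(v,T)\mapsto v^T$ is continuous. Let $v_j\to v$ and $T_j\to T$, and put $E_h=v^{-1}(h)$. Then
$$\rho(v_j^{T_j},v^T)\leq\rho(v_j,v)+\sum_{h\in\Pi}\omega\big(E_h.T_j^{-1}\,\triangle\,E_h.T^{-1}\big).$$
Each term of the sum tends to zero and is at most $2\omega(E_h)$, so the sum tends to zero.

Let $w_i$ be the first coordinate of $a_1\cdots a_i$, and let $w_0=1$. The $i$-th argument of $c$ in the integral is $w_{i-1}(x)^{-1}w_i(x)$. For a second tuple $(a_i')$ we therefore have
$$|\Theta(c)(a_1,\ldots,a_k)-\Theta(c)(a'_1,\ldots,a'_k)|\leq2\|c\|\sum_{i=1}^k\rho(w_i,w_i').$$
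By the first claim, each $w_i$ depends continuously on the tuple.
\end{proof}

By \eqref{e:cocycle}, the formulas $\phi(f)=(\gamma(f,\cdot),f)$ and $\phi^{\MCG}(f)=(\gamma^{\MCG}(f,\cdot),f)$ define homomorphisms
$$\phi\colon\Homeo_0(M,\omega)\to\cA(\pi),\qquad\phi^{\MCG}\colon\Homeo(M,\omega)\to\cA(\MCG(M,*)).$$
On cochains we have
\begin{equation}\label{e:factor}
\Gb=\phi^*\Theta,\qquad\Gb^{\MCG}=(\phi^{\MCG})^*\Theta.
\end{equation}
A measurable partition $M=E_1\sqcup\cdots\sqcup E_r$ gives another homomorphism
$$\psi\colon\Pi^r\to\cA(\Pi),\qquad\psi(q_1,\ldots,q_r)=(q_1)_{E_1}\cdots(q_r)_{E_r}.$$
The elements of its image move no point of $M$, so
\begin{equation}\label{e:partition}
\psi^*\Theta(c)=\sum_{j=1}^r\omega(E_j)\,\pr_j^*c.
\end{equation}

\section{Restriction to a dense subgroup}\label{s:dense}

\subsection{Lifting to means}
The case of the next proposition in which $A=Q$ is discrete and $\psi=\Id$ is the theorem of Monod and Zhou \cite[Theorems 2.1 and 3.1]{MZ}, for real coefficients. We follow their proof, replacing the means on a coset by the means that concentrate near a point of $A$. Step 2 is a known fact about compact convex semigroups, see \cite{Mar,MZ}; we include its proof.

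\begin{proposition}\label{p:deflation}
Let $A$ be a topological group. Let $\phi\colon G\to A$ and $\psi\colon Q\to A$ be homomorphisms from discrete groups such that $\psi(Q)\subset\overline{\phi(G)}$. Then there is a cochain map $R\colon\Cb^\bullet(G)\to\Cb^\bullet(Q)$ of norm at most one that preserves cup products and satisfies
$$R(\phi^*c)=\psi^*c$$
for every bounded continuous function $c\colon A^k\to\RR$.
\end{proposition}

\begin{proof}
A mean on $G$ is a positive functional $m$ on $\ell^\infty(G)$ with $m(1)=1$. We write it as an integral, and we write $m(E)$ for its value on the indicator function of $E$. Means form a convex weak-$*$ compact set. Their convolution is defined by
$$(m*m')(b)=\int\Big(\int b(gh)\,dm'(h)\Big)dm(g),\qquad b\in\ell^\infty(G).$$
The order of integration matters, and we never change it. Convolution is associative, since both bracketings of a triple product give the same iterated integral. For fixed $m'$, the map $m\mapsto m*m'$ is affine and continuous.

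\emph{Step 1: means concentrated near a point.} For $q\in Q$, let $K_q$ be the set of means $m$ such that $m(\phi^{-1}(W))=1$ for every neighborhood $W$ of $\psi(q)$. It is convex and compact. Any finitely many of the defining conditions are satisfied by a Dirac mass, because $\psi(q)\in\overline{\phi(G)}$. By compactness, $K_q$ is non-empty.

We claim that
\begin{equation}\label{e:product}
K_q*K_{q'}\subset K_{qq'}.
\end{equation}
Let $m\in K_q$ and $m'\in K_{q'}$, and let $W$ be a neighborhood of $\psi(qq')$. Choose neighborhoods $U$ of $\psi(q)$ and $U'$ of $\psi(q')$ with $UU'\subset W$. If $b$ is the indicator function of $\phi^{-1}(W)$, then $\int b(gh)\,dm'(h)=1$ for all $g\in\phi^{-1}(U)$. Hence $(m*m')(b)=1$.

\emph{Step 2: an idempotent.} By \eqref{e:product}, $K_1$ is a semigroup. By Zorn's lemma and compactness, there is a minimal non-empty compact convex set $L\subset K_1$ with $K_1*L\subset L$. For $y\in L$, the subset $K_1*y$ of $L$ has the same properties, so $K_1*y=L$.

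Fix $x\in L$. The map $y\mapsto y*x$ is a continuous affine self-map of $L$. By the Markov--Kakutani theorem it fixes some $y\in L$. By associativity it then fixes every point of $K_1*y=L$. Thus $z*x=z$ for all $x,z\in L$. Choose any $e\in L$. Since $K_1*e\subset L$, we get
\begin{equation}\label{e:idempotent}
e*e=e,\qquad e*K_1*e=\{e\}.
\end{equation}

\emph{Step 3: a homomorphism.} Put $J_q=e*K_q*e\subset K_q$. By \eqref{e:product} and \eqref{e:idempotent}, we have $J_q*J_{q'}\subset J_{qq'}$ and $J_1=\{e\}$, and $e$ is a two-sided unit for all elements of $J_q$. If $x,z\in J_q$ and $y\in J_{q^{-1}}$, then
$$x=x*(y*z)=(x*y)*z=z.$$
So $J_q$ consists of one mean $m_q\in K_q$, and $m_q*m_{q'}=m_{qq'}$.

\emph{Step 4: the cochain map.} Let $R$ be the identity in degree zero, and put
$$R(c)(q_1,\ldots,q_k)=\int\cdots\int c(g_1,\ldots,g_k)\,dm_{q_k}(g_k)\cdots dm_{q_1}(g_1),$$
where $g_k$ is integrated first and $g_1$ last. This map has norm at most one and preserves cup products.

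It also commutes with each term of the coboundary. For the first and the last term, this holds because means preserve constants. For the term containing $g_ig_{i+1}$, first integrate the variables with index greater than $i+1$. What remains is a bounded function of $g_1,\ldots,g_{i-1}$ and of the product $g_ig_{i+1}$. Integrating it in $g_{i+1}$ and then in $g_i$ is, by definition, integration against $m_{q_i}*m_{q_{i+1}}=m_{q_iq_{i+1}}$. Hence $Rd=dR$.

Finally, let $b\colon A\to\RR$ be bounded and continuous. For every $\epsilon>0$, the set of all $g$ with $|b(\phi(g))-b(\psi(q))|<\epsilon$ has $m_q$-mass one. Therefore
$$\int b(\phi(g))\,dm_q(g)=b(\psi(q)).$$
Applying this to the variables of a bounded continuous $c$, one at a time, gives $R(\phi^*c)=\psi^*c$.
\end{proof}

\begin{remark}
Take $A=\operatorname{Iso}_+(\mathbb H^n)$ and let $Q$ be a torsion-free lattice. Together with Lemma \ref{l:vol}, the proposition shows that the volume class of every representation with dense image in $A$ has norm $v_n$. For $n=3$ this is a theorem of Farre \cite{Far}.
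\end{remark}

\subsection{Density of admissible groups}\label{ss:density}
We use the weak approximation theorem of Halmos \cite{Hal}: the maps that permute, by translations, the dyadic subcubes of some fixed size are dense in the group of measure preserving automorphisms of a cube. It is usually stated for an interval, and the case of a cube follows by interleaving binary digits. We also use that two standard non-atomic measure spaces of the same finite mass are isomorphic.

\begin{proposition}\label{p:dense}
If $G$ is admissible, then $\phi(G)$ is dense in $\cA(\pi)$.
\end{proposition}

\begin{proof}
Let $\cC$ be the closure of $\phi(G)$; it is a subgroup. Let $p\colon Y\to M$ be the connected cover corresponding to $Z$, and let $\nu$ be the lift of $\omega$. The deck group is $\pi$, and $(h,x)\mapsto h[s_x]$ identifies $\pi\times M$ with $Y$ as a measure space. The formula
$$(h,x).(u,T)=(hu(x),x.T)$$
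identifies $\cA(\pi)$ with the group of all measure preserving automorphisms of $Y$ that commute with $\pi$. The element $\phi(f)$ is the lift of $f$ obtained by lifting an isotopy.

By a \textbf{cube} we mean an open set $U\subset M$ with coordinates $U\cong(0,\ell)^n$ in which $\omega$ is a constant multiple of the Lebesgue measure. In the Hamiltonian case we require Darboux coordinates. Cubes cover the interior of $M$. In the Hamiltonian case this is Darboux's theorem. In the other case, take any chart and replace the first coordinate by a primitive of the density with respect to that coordinate.

For a cube $U$ and $T\in\Aut(U,\omega)$, let $\iota_U(T)\in\cA(\pi)$ act as $T$ on every sheet over $U$ and as the identity elsewhere. Write one sheet as $\{(b(x),x):x\in U\}$, and extend $b$ by $1$ and $T$ by the identity outside $U$. Then
$$\iota_U(T)=(b,\Id)^{-1}(1,T)(b,\Id),$$
so $\iota_U$ is a continuous homomorphism. If $f$ is the time-one map of a measure preserving flow with compact support in $U$, then $\phi(f)=\iota_U(f)$.

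\emph{Step 1: $\cC$ contains the image of $\iota_U$ for every cube $U$.} This step is classical; compare \cite{Kat} and \cite[Section 6.2]{FW}.

Choose two of the coordinates, forming a conjugate pair in the Hamiltonian case. Let $B=B'\times B''\subset U$ be an open coordinate box, where $B'$ is a rectangle in the plane of these two coordinates. The \textbf{half-turn} of $B$ acts on $B$ by the central symmetry of $B'$ times the identity of $B''$, and is the identity outside $B$. We first show that $\iota_U$ sends half-turns into $\cC$.

Translate so that $B'=(-a_1,a_1)\times(-a_2,a_2)$. For an integer $l\geq1$ put
$$N(y_1,y_2)=\big((y_1/a_1)^{2l}+(y_2/a_2)^{2l}\big)^{1/l}.$$
The sets $\{N<1\}$ lie in $B'$ and exhaust it as $l\to\infty$. On $\RR^2\setminus\{0\}$ the function $N$ is smooth and has no critical points, and each level set is one periodic orbit of its Hamiltonian field $X_N$. Since $N(\lambda y)=\lambda^2N(y)$, the flow commutes with multiplication by every $\lambda\neq0$. So all orbits have the same minimal period $t_0$. If the flow takes $y$ to $-y$ at time $s\in(0,t_0)$, then it returns to $y$ at time $2s$. Hence the time-$t_0/2$ map is $y\mapsto-y$.

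For small $\epsilon>0$, choose a smooth function $\beta$ on $[0,\infty)$ that is constant near $0$, vanishes on $[1-\epsilon/2,\infty)$, and has derivative $t_0/2$ on $[\epsilon,1-\epsilon]$. Then $H=\beta\circ N$ is smooth and compactly supported in $B'$. Choose $\chi\in C_c^\infty(B'')$ equal to $1$ on an open set $W$ whose complement in $B''$ has measure less than $\epsilon$. If $n=2$, omit $B''$ and $\chi$.

Consider the divergence-free field $\chi X_H$ or, in the Hamiltonian case, the Hamiltonian field of $\chi H$. Its time-one map belongs to $G$ and is supported in $B$. On $\{\epsilon<N<1-\epsilon\}\times W$ the field equals $(\frac{t_0}2X_N,0)$. So this set is invariant, and the time-one map agrees on it with the half-turn. Its complement in $B$ has arbitrarily small measure when $l$ is large and $\epsilon$ is small. Thus half-turns are sent into $\cC$.

Now take two dyadic subcubes of $U$ of the same size that share a facet. Choose the two coordinates so that one of them is normal to this facet. The half-turn of the union, followed by the half-turns of the two subcubes, exchanges the subcubes by translations. Such exchanges generate all permutations of the dyadic subcubes of that size. The theorem of Halmos and the continuity of $\iota_U$ complete Step 1.

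\emph{Step 2: $\cC$ contains all swaps.} Let $D,D'\subset Y$ be disjoint measurable sets such that $p$ is injective on $D\cup D'$, and let $\theta\colon D\to D'$ be a measure preserving isomorphism. The \textbf{swap} $\tau_\theta\in\cA(\pi)$ is the equivariant map that equals $\theta$ on $D$, equals $\theta^{-1}$ on $D'$, and is the identity outside the translates of $D\cup D'$.

If $D$ is partitioned into countably many pieces, then $\tau_\theta$ is the limit of finite products of the swaps defined by the restrictions of $\theta$ to the pieces. So we may subdivide $D$ freely. In particular, we may assume that $D$ and $D'$ each lie in a single sheet over some cube. Since $Y$ is connected, there are sheets $V_1,\ldots,V_r$ over cubes with $D\subset V_1$, $D'\subset V_r$ and $V_i\cap V_{i+1}\neq\emptyset$. Keeping this chain and subdividing again, we may assume that
$$(r+1)\,\nu(D)<\nu(V_i\cap V_{i+1})\qquad(1\leq i<r).$$

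Put $D_0=D$ and $D_r=D'$. The inequality lets us choose successively sets $D_i\subset V_i\cap V_{i+1}$ of measure $\nu(D)$, for $1\leq i<r$, such that $p(D_0),\ldots,p(D_r)$ are pairwise disjoint. Choose isomorphisms $\theta_i\colon D_{i-1}\to D_i$ whose composition is $\theta$, and put $\tau_i=\tau_{\theta_i}$. Both $D_{i-1}$ and $D_i$ lie in $V_i$, so $\tau_i\in\cC$ by Step 1. Therefore
$$\tau_\theta=\tau_1\cdots\tau_{r-1}\,\tau_r\,\tau_{r-1}\cdots\tau_1\in\cC.$$

\emph{Step 3: $\cC$ contains $L^0(M,\pi)$.} Let $g\in\pi$, let $E,E'\subset M$ be disjoint sets of equal measure, and let $t\colon E\to E'$ be an isomorphism. Define $\theta$ and $\theta'$ on $\{1\}\times E$ by $\theta(1,x)=(g,t(x))$ and $\theta'(1,x)=(1,t(x))$. The product $\tau_\theta\tau_{\theta'}$ acts by
\begin{align*}
(1,x)&\mapsto(g,t(x))\mapsto(g,x),\\
(1,t(x))&\mapsto(g^{-1},x)\mapsto(g^{-1},t(x)).
\end{align*}
Hence $g_E\,(g^{-1})_{E'}\in\cC$.

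Now let $E$ be any measurable set, and partition it into sets $E_1,\ldots,E_j$ of equal measure. Then
$$\prod_{i=1}^{j-1}g_{E_i}\,(g^{-1})_{E_j}=g_{E\setminus E_j}\,(g^{1-j})_{E_j}\in\cC.$$
This element agrees with $g_E$ outside a set of measure $\omega(E)/j$. Letting $j\to\infty$ gives $g_E\in\cC$. The elements $g_E$ generate the subgroup of maps with finitely many values, which is dense in $L^0(M,\pi)$.

\emph{Step 4: $\cC$ contains $\Aut(M,\omega)$.} Identify $(M,\omega)$, as a measure space, with an interval. If $T$ exchanges two dyadic subintervals of the same length by translations, then $(1,T)$ is a swap with $D,D'\subset\{1\}\times M$. By the theorem of Halmos these maps generate a dense subgroup of $\Aut(M,\omega)$.

Steps 3 and 4 give $\cC=\cA(\pi)$.
\end{proof}

\begin{remark}
Step 3 explains why the flux is no obstruction for Hamiltonian groups. Almost all of the mass travels once along $g$, and this is balanced by a set of small measure that travels many times in the opposite direction. A bounded cocycle receives only a small contribution from that set.
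\end{remark}

\section{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Let $\psi\colon\pi\to\cA(\pi)$ be the homomorphism $q\mapsto q_M$. By Proposition \ref{p:dense}, we can apply Proposition \ref{p:deflation} to $\phi|_G$ and $\psi$. Let $R$ be the resulting cochain map. For $c\in\Cb^k(\pi)$ the function $\Theta(c)$ is continuous by Lemma \ref{l:continuous}. So \eqref{e:factor}, and \eqref{e:partition} with $r=1$, give
\begin{equation}\label{e:inverse}
R\,\Gb(c)=R\,\phi^*\Theta(c)=\psi^*\Theta(c)=\omega(M)\,c.
\end{equation}
Thus $\Gb$ is injective in bounded cohomology, and for every class $C$
$$\omega(M)\|C\|=\|R\,\Gb(C)\|\leq\|\Gb(C)\|\leq\omega(M)\|C\|.$$

(2) Call a finite Borel measure \textbf{good} if it has no atoms, is positive on non-empty open sets, and vanishes on the boundary. We use the Oxtoby--Ulam theorem in the following form \cite{OU,Fat}: on a compact connected manifold, two good measures of the same mass are carried to one another by a homeomorphism isotopic to the identity. Applied to $\omega$ and its image under a homeomorphism, it shows that every element of $\MCG(M)$ has an $\omega$-preserving representative.

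Put $\Pi=\MCG(M,*)$, and let $\cC\subset\cA(\Pi)$ be the closure of the image of $\phi^{\MCG}$. By \eqref{e:birman}, $\cA(\pi)$ is a topological subgroup of $\cA(\Pi)$. The map $\phi^{\MCG}$ extends $\phi$, so $\cA(\pi)\subset\cC$ by Proposition \ref{p:dense}.

Let $q\in\Pi$, and choose $f\in\Homeo(M,\omega)$ representing $F(q)$. The maps $h_x$ are isotopic to the identity, so $F(\gamma^{\MCG}(f,x))=F(q)$ for every $x$. Hence $q^{-1}\gamma^{\MCG}(f,x)\in\pi$, which means that
$$(q_M)^{-1}\,\phi^{\MCG}(f)\in\cA(\pi)\subset\cC.$$
It follows that $q_M\in\cC$. So Proposition \ref{p:deflation} applies to $\phi^{\MCG}$ and $q\mapsto q_M$, and the computation \eqref{e:inverse} proves the claim for $\Gb^{\MCG}$.

If $q\in\MCG_+(M,*)$, then $f$ preserves the orientation. Thus the same proof works for $\Gb^{\MP}$, with $\Pi=\MCG_+(M,*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Denote by $\Phi\colon\Sym(V)\to\rH^\bullet(G)$ the homomorphism extending $\Gb$. Let $P=P_0+\cdots+P_r$, where $P_i\in\Sym^i(V)$ and $P_r\neq0$. We show that $\Phi(P)\neq0$. This is clear if $r=0$, so let $r\geq1$.

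Partition $M$ into $r$ sets of measure $t=\omega(M)/r$, and let $\psi\colon\pi^r\to\cA(\pi)$ be the corresponding homomorphism. Propositions \ref{p:deflation} and \ref{p:dense} give a cochain map $R\colon\Cb^\bullet(G)\to\Cb^\bullet(\pi^r)$. It does not increase norms, so it induces a homomorphism of algebras $\rH^\bullet(G)\to\rH^\bullet(\pi^r)$. By \eqref{e:factor} and \eqref{e:partition},
$$R\,\Phi(\alpha)=t\sum_{j=1}^r\pr_j^*\alpha\qquad(\alpha\in V).$$

Let $\kappa\colon\rH^\bullet(\pi)^{\otimes r}\to\rH^\bullet(\pi^r)$ be the cross product. It is a homomorphism of algebras for the graded tensor product, and it is injective by Lemma \ref{l:cross} and induction. Let $\Delta\colon\Sym(V)\to\rH^\bullet(\pi)^{\otimes r}$ be the homomorphism of algebras with
$$\Delta(\alpha)=t\sum_{j=1}^r1\otimes\cdots\otimes\alpha\otimes\cdots\otimes1\qquad(\alpha\in V),$$
where $\alpha$ stands in the $j$-th place. The homomorphisms $R\Phi$ and $\kappa\Delta$ agree on $V$, so they are equal. It remains to prove that $\Delta(P)\neq0$.

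Using $\rH^\bullet(\pi)=\RR\oplus V$, project the tensor power onto its summand $V^{\otimes r}$. If $i<r$, then every term of $\Delta(\alpha_1\cdots\alpha_i)$ has a tensor factor equal to $1$, and so projects to zero. The element $\Delta(\alpha_1\cdots\alpha_r)$ projects to
$$t^r\sum_{\sigma\in S_r}\pm\,\alpha_{\sigma(1)}\otimes\cdots\otimes\alpha_{\sigma(r)},$$
with the Koszul signs. The quotient map $V^{\otimes r}\to\Sym^r(V)$ sends this sum to $t^r\,r!\,\alpha_1\cdots\alpha_r$. Hence these two maps send $\Delta(P)$ to $t^r\,r!\,P_r\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vol}]
The claims about vanishing and norms follow from Theorem \ref{t:main}(1) and Lemma \ref{l:vol}. If $n$ is even and $\|\Vol_M\|>0$, then $\Vol_M$ is a non-zero element of $V$ of even degree. All its powers in $\Sym(V)$ are non-zero, and Theorem \ref{t:free} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:euler}]
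The norms are given by Theorem \ref{t:main} and Lemma \ref{l:euler}. The powers of $\Gb(e_b^S)$ have positive norm by Theorem \ref{t:free}. By Section \ref{ss:mcg} they are the restrictions to $G$ of the powers of $\Gb^{\MP}(e_b^{\MP})$, and restriction does not increase norms.
\end{proof}

\section{Other measures}\label{s:other}

For groups of homeomorphisms, smoothness can be dropped.

\begin{theorem}
Let $M$ be a connected topological manifold of dimension at least two, and let $\omega$ be a good measure on $M$. Then Theorems \ref{t:main} and \ref{t:free} hold with $G=\Homeo_0(M,\omega)$. Consequently, so do Theorems \ref{t:vol} and \ref{t:euler} for good measures.
\end{theorem}

\begin{proof}
Smoothness was used only to find the cubes and the flows in the proof of Proposition \ref{p:dense}. Every interior point lies inside a closed coordinate cube with $\omega$-null boundary, since among concentric cubes only countably many have boundary of positive measure. By the Oxtoby--Ulam theorem, this cube has topological coordinates in which $\omega$ is a multiple of the Lebesgue measure. In these coordinates, the flows of the fields $\chi X_H$ from Step 1 extend by the identity to $\omega$-preserving isotopies of $M$. The rest of the argument is unchanged.
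\end{proof}

For the Dirac measure, in the setting of \cite[Section 6]{BMvol}, the map $\Gb$ is induced by the trace homomorphism from the stabilizer of $*$ in $\Homeo_0(M)$ onto $\pi$. In that case it is a split isometric embedding directly by \cite{MZ}.

Some assumption on the measure is necessary. If $\omega$ has a dense set of atoms with pairwise distinct masses, then the identity is the only $\omega$-preserving homeomorphism, and $\Gb$ vanishes in positive degrees.

\end{document}
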